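\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cL}{{\cal L}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}[1]{\medskip\noindent{\it #1}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\pagestyle{empty}
~\vskip 2cm
\centerline{\large\bf Simulated Annealing with Self-Tuned Tsallis Weights}
\centerline{\large\bf The Optimal Tsallis Parameter}
\vskip 3cm
\centerline{\bf ABSTRACT}
\vskip 0.3cm
We study simulated annealing with Tsallis weights in which the unknown ground
state energy is replaced by the lowest energy found so far. For a generic
smooth energy function of $n$ angles we prove a necessary and sufficient
condition for convergence which does not contain the barrier heights. With the
earlier choice $q=1+1/n$, the mean excess energy after $k$ steps decays at best
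with the exponent $2/(n+2)$. For $1+2/n<q<1+2/(n-2)$ its time average decays
like $1/k$, up to an arbitrarily slowly growing factor. No local search that
always finds the ground state has a better exponent.
\vfill
\newpage}

Simulated annealing \cite{SA} looks for the ground state of a rough energy
landscape by running a Monte Carlo simulation at slowly falling temperature.
Its weak point is the annealing schedule. On a finite state space it converges
if and only if $\sum_k\exp(-d/T_k)=\infty$, where $d$ is the depth of the
deepest false minimum \cite{Hajek}. The temperature may thus fall only
logarithmically, with a prefactor that is not known in advance. One remedy is
to replace the Boltzmann weights by those of Tsallis \cite{tsa}. Hansmann
\cite{H} tested two such implementations \cite{penna,straub} on a peptide and
proposed a third, in which the weights adjust themselves to the lowest energy
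found. He argued that the Tsallis parameter $q=1+1/n$ is optimal for $n$
degrees of freedom. Here we determine for which schedules this algorithm
converges, and how fast. We find that $q-1$ should be about twice as large.

In Ref.~\cite{H} a configuration of energy $E$ has the weight
\begin{equation}
w(E)=\left[1-(1-q)\beta(E-E_0)\right]^{\frac{q}{1-q}},\qquad E_0=m-\Delta ,
\end{equation}
where $m$ is the lowest energy met so far and $\Delta$ is a small fixed shift.
For $q>1$ this can be written as
\begin{equation}
w(E)\propto(E-m+\theta)^{-\alpha},\qquad \alpha=\frac{q}{q-1},\qquad
\theta=\Delta+\frac{1}{(q-1)\beta}.
\label{weight}
\end{equation}
Temperature and shift enter only through $\theta$, which we treat as the
annealed parameter.

Several related algorithms have been analysed rigorously. On finite state
spaces, Catoni \cite{Catoni} studied logarithmic transformations of the energy,
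and Nishimori and Inoue \cite{NI} proved weak ergodicity under power-law
cooling for a Tsallis acceptance rule. Rubenthaler {\it et al.} \cite{RRW}
obtained an error probability of order $k^{-1/3}\ln k$ with heavy-tailed
acceptance and global moves. Choi \cite{Choi22} proved convergence under
power-law cooling when a threshold can be placed just above the ground state
energy. Engquist {\it et al.} proved power-law decay of the error probability
for two algorithms with energy-dependent noise, with exponents below $1/64$
\cite{ERY1} and, in a continuum limit, below $2/5$ \cite{ERY2}. They also
observed that the exponent cannot exceed one \cite{ERY1}. Bena\"{\i}m and Miclo
\cite{BM} showed that a diffusion with weight $(E-E_*)^{-\alpha}$ converges to
the ground state for $\alpha>n/2$, and does not for $\alpha<n/2$.

However, the theorems of Refs.~\cite{Choi22,ERY1,ERY2,BM} need the ground state
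energy $E_*$, or a close estimate of it, as input. Tuning by the running minimum
$m$ has been studied for a Langevin dynamics with logarithmic cooling
\cite{Choi20}. It is suggested without a convergence proof in Ref.~\cite{ERY2},
and for the Metropolis algorithm its analysis is left open in
Ref.~\cite{Choi21}. The difficulty is that the weights depend on the history of
the run. In particular, the best well found so far always looks like the ground
state.

A heuristic argument shows what to expect. In a harmonic well the density of
states at excess energy $u$ is proportional to $u^{n/2-1}$. If $m$ is at the
bottom of the well, Eq.~\ref{weight} gives the well a total weight of order
$\theta^{-\gamma}$, where
\begin{equation}
\gamma=\alpha-\frac n2,\qquad\mbox{that is,}\qquad q=1+\frac{2}{n-2+2\gamma}.
\end{equation}
The barrier has a weight of order one. The escape rate should therefore be of
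order $\theta^\gamma$, and $\theta$ cannot fall much faster than
$k^{-1/\gamma}$. The mean excess energy is of order $\theta$ for $\gamma>1$ and
$\theta^\gamma$ for $\gamma<1$. This favors $\gamma\le1$, whereas $q=1+1/n$
means $\gamma=n/2+1$. The proofs below do not use this equilibrium picture.

We consider the following algorithm on the torus of $n\ge2$ angles. The start
configuration $X_0$ is uniformly distributed. A trial move has a uniformly
random direction and the length $hU^{1/s}$, where $U$ is uniform on $[0,1]$ and
$0<h<\pi$, $0<s\le1$ are fixed. Its density is thus $\kappa_0|y-x|^{s-n}$ for
$|y-x|\le h$. Let $m_k=\min_{j\le k}E(X_j)$, and let
$\theta_0\ge\theta_1\ge\dots>0$ be any schedule. In step $k$ a move from
$x=X_k$ to $y$ is accepted with the Metropolis probability
\begin{equation}
a(x,y)=\left[\frac{E(x)-m_k+\theta_k}{\max\{E(x),E(y)\}-m_k+\theta_k}
\right]^{\alpha}.
\label{acc}
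\end{equation}
We assume throughout that $\gamma>s/2$. Every $\gamma>0$ is covered by taking
$s$ small.

We call an energy function {\it admissible} if it is $C^3$, its critical points
are nondegenerate, and its local minima have distinct energies. This is the
generic case, and we assume it from now on. The ground state is $x_*$. A
{\it trap} is another local minimum that lies strictly below all other points
within distance $h$. For small $h$ every false minimum is a trap. We monitor the
mean energy and, as in Ref.~\cite{H}, the mean of the lowest energy of a run:
\begin{equation}
e_k=\av{E(X_k)}-E_*,\qquad l_k=\av{m_k}-E_* .
\end{equation}
We also put $S_k=\sum_{j<k}\theta_j^\gamma$. The letters $c,C$ denote positive
constants which may change from line to line. They may depend on
$E,q,s,h,\theta_0$ and on the parameters in each statement, but not on $k$ or on
the rest of the schedule.

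Our first result replaces the criterion of Ref.~\cite{Hajek} by one that is the
same for all landscapes.

\head{Theorem 1.}{\it For every $\eta>0$,
\begin{equation}
P(m_k>E_*+\eta)\le Ce^{-cS_k}.
\label{up}
\end{equation}
If there is a trap of energy $\ell$, then
\begin{equation}
P(m_k\ge\ell)\ge ce^{-CS_k}.
\label{low}
\end{equation}
If $\theta_k\to0$ and $S_k\to\infty$, then $e_k\to0$. In the presence of a trap
both conditions are necessary.}

\head{Theorem 2.}{\it Let $\lambda=\min(\gamma,1)$ if $\gamma\ne1$, and let
$\lambda\in(1/2,1)$ be arbitrary if $\gamma=1$. For all $k\ge1$:
\begin{itemize}
\item[(a)] $\displaystyle\frac1k\sum_{j=k}^{2k-1}e_j\le
C\left(\theta_k^\lambda+\frac1k+e^{-cS_k}\right)$.
\item[(b)] If $\gamma\le1$ and $0<\nu<1-s/(2\gamma)$, then
$e_j\le C\left[(\theta_k^\gamma+1/k)^\nu+e^{-cS_k}\right]$ for $j\ge2k$.
\item[(c)] $l_{2k}\le C\left[\theta_k+\exp(-ck\theta_k^\gamma)\right]$.
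\item[(d)] $e_k\ge c\,\theta_k$, and $l_k\ge c\,\theta_kk^{-2/b}$ for every
$b\in(s,n)$.
\end{itemize}}

To judge these rates, call an algorithm {\it local} if in each step it evaluates
$E$ (and possibly derivatives) at finitely many points within distance $h$ of
its position, and then moves to one of them or stays. It may use random numbers
and memory, but has no other information on $E$. The next statement is a version
for such algorithms of the observation in Ref.~\cite{ERY1}.

\head{Theorem 3.}{\it Suppose that the lowest energy seen by a local algorithm
tends to $E_*$ almost surely on every admissible landscape. Then on every such
landscape $\sum_k[E(X_k)-E_*]=\infty$ almost surely. In particular
$\sum_ke_k=\infty$.}

\medskip
The theorems fix the optimal Tsallis parameter; see Tab.~1. Suppose first that
$\gamma<1$, that is,
\begin{equation}
1+\frac2n<q<1+\frac{2}{n-2}
\label{window}
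\end{equation}
(with no upper limit if $n=2$). Choose
\begin{equation}
\theta_k=(A_k/k)^{1/\gamma},
\label{sched}
\end{equation}
where $A_k\to\infty$ arbitrarily slowly and $A_k/k$ decreases. Then
$S_k/\ln k\to\infty$, and Theorem~2(a) bounds the time-averaged excess energy by
$CA_k/k$ on every admissible landscape. By Theorem~3 no local algorithm of the
above kind achieves an exponent larger than one. Without the time average,
part (b) gives any exponent below one if $s$ is small enough. With $A_k=\ln^2k$
for large $k$, part (c) gives
\begin{equation}
l_k\le C\,(\ln^2k/k)^{1/\gamma},
\end{equation}
which beats any prescribed power of $k$ if $\gamma$ and $s$ are small enough.

Suppose next that $\gamma>1$ and that there is a trap. If $S_k$ is bounded,
neither $e_k$ nor $l_k$ tends to zero. Otherwise, for every $\epsilon>0$, we
have $\theta_k\ge k^{-1/\gamma-\epsilon}$ infinitely often. By part (d), no
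schedule then gives an exponent above $1/\gamma$ for the mean energy, or above
$1/\gamma+2/n$ for $l_k$. By part (a), Eq.~\ref{sched} attains the first of
these. For $q=1+1/n$ the best exponent of the mean energy is therefore exactly
$2/(n+2)$.

We turn to the proofs. They use powers of a harmonic function as test functions,
in the spirit of Lamperti \cite{Lamperti}, and a polar decomposition at the
minima as in Ref.~\cite{BM}. The main step is to find test functions that also
account for the changes of $m$.

We call $H=E(x)-m+\theta\ge\theta$ the {\it height} of the walker. A move that
raises the energy by $t$ is accepted with probability $[H/(H+t)]^\alpha$. Hence
if $H$ is bounded below, so are all acceptance probabilities.

Fix a local minimum of energy $\ell$ and take it as the origin. Let $u=E-\ell$
and let $Q$ be its quadratic part, so that $u(y)=Q(y)[1+O(|y|)]$. Put
$\zeta=2\gamma-s>0$. In the harmonic limit with $\theta=0$ and $m=\ell$, the mean
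change of a function $g$ in one step is
\begin{equation}
\cL_0g(x)=\kappa_0\int_{\mathbb R^n}|y-x|^{s-n}a_0(x,y)\,[g(y)-g(x)]\,dy ,
\end{equation}
where $a_0(x,y)=\min\{1,[Q(x)/Q(y)]^\alpha\}$.

\head{Lemma 1.}{\it There is a continuous function $N$, homogeneous of degree
one, with $|x|\le N(x)\le C|x|$, such that for $x\ne0$
\begin{align*}
\cL_0N^b&\le-c|x|^{s+b}&&\mbox{if }0<b<\zeta,\\
\cL_0N^b&=0&&\mbox{if }b=\zeta,\\
\cL_0N^b&\ge c|x|^{s+b}&&\mbox{if }\zeta<b<\zeta+n .
\end{align*}}

\pf{Proof.}Let $J(x,y)=|x-y|^{s-n}\max\{Q(x),Q(y)\}^{-\alpha}$ and
$\bar J(x)=\int J(x,y)\,dy$, so that
$\cL_0g(x)=\kappa_0Q(x)^\alpha\int J(x,y)[g(y)-g(x)]\,dy$. For unit vectors
$\omega$ we have $J(\omega,y)\le C|y-\omega|^{s-n}(1+|y|)^{-2\alpha}$. Thus for
$0\le b<\zeta+n$ the function $y\mapsto J(\omega,y)|y|^b$ is integrable, and it
depends continuously on $\omega$ in $L^1$. By the Arzel\`a--Ascoli theorem,
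\[
({\cal K}\phi)(\omega)=\bar J(\omega)^{-1}\int J(\omega,y)\,|y|^\zeta\,
\phi(y/|y|)\,dy
\]
defines a compact operator on the continuous functions on the unit sphere. It
maps nonzero nonnegative functions to strictly positive ones. By the
Krein--Rutman theorem \cite{KR}, an operator with these two properties has a
strictly positive eigenfunction, ${\cal K}\phi=\Lambda\phi$.

The kernel $J$ is symmetric and homogeneous of degree $-\zeta-2n$. The
substitution $t\to1/t$ therefore gives
\[
\int_0^\infty J(\omega,t\omega')\,t^{\zeta+n-1}dt
=\int_0^\infty J(\omega',t\omega)\,t^{n-1}dt .
\]
Multiplying by $\phi(\omega')$ and integrating over $\omega$ and $\omega'$, we
get $\int\bar J\,{\cal K}\phi=\int\bar J\phi$. Hence $\Lambda=1$. Normalize
$\min\phi=1$ and put $N(x)=|x|\,\phi(x/|x|)^{1/\zeta}$. Then $\cL_0N^\zeta=0$.

For $b<\zeta$, $N^b$ is a strictly concave function of $N^\zeta$. Integrating
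the tangent inequality gives $\cL_0N^b<0$. For $b>\zeta$, convexity gives the
opposite sign. The bounds follow since $\cL_0N^b$ is continuous on the sphere
and homogeneous of degree $s+b$.\eop

Fix $0<\epsilon\le\min(1/2,\zeta/2)$. Choose $\delta_0\le\min(1,h/2)$ such that
$Q/2\le u\le2Q$ and $N^\epsilon\le1/2$ for $|y|\le\delta_0$. A move to
$|y|>\delta_0$ is called {\it far}. The other moves change a function $g$ on
average by
\[
\cL g(x)=\kappa_0\int_{|y|\le\delta_0}|y-x|^{s-n}a(x,y)\,[g(y)-g(x)]\,dy .
\]
The history and the schedule are summarized by
\begin{equation}
\mu=m-\ell,\qquad r=\sqrt{\theta+|\mu|}.
\end{equation}
As long as the walker stays in $|y|\le\delta_0$, $r$ cannot increase. Indeed
$u\ge0$ there, so $\mu$ is either negative and constant, or nonnegative and
nonincreasing. Primes will denote values after one step.

\head{Lemma 2.}{\it Let $|x|\le\delta_0$ and $0<b\le\zeta+1/2$. There is a $K_0$
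such that for every $K\ge1$:
\begin{itemize}
\item[(i)] If $|x|\ge K_0r$, then
$|\cL N^b-\cL_0N^b|\le C|x|^{s+b}\left(|x|+r^2/|x|^2\right)$.
\item[(ii)] If $|x|\le Kr$, then $|\cL N^b|\le C_Kr^{s+b}$.
\item[(iii)] If $|x|\le Kr$ and $\mu\ge\theta$, then with probability at least
$c_Kr^s$ the move is not far and $r'^2\le3r^2/4$.
\end{itemize}}

\pf{Proof.}With $\sigma=\theta-\mu$ we have $|\sigma|\le r^2$, and
Eq.~\ref{acc} reads
\[
a(x,y)=\left[\frac{u(x)+\sigma}{\max\{u(x),u(y)\}+\sigma}\right]^\alpha .
\]
(i) For large $K_0$ we have $|\sigma|\le u(x)/2$. For $|y|\le\delta_0$, numerator
and denominator then differ from $Q(x)$ and $\max\{Q(x),Q(y)\}$ by factors that
lie in $[1/4,3]$ and equal $1+O(|x|+|y|+r^2/|x|^2)$. Hence
\[
\left|a\,1_{\{|y|\le\delta_0\}}-a_0\right|\le Ca_0\left(|x|+|y|+r^2/|x|^2\right).
\]
This also holds for $|y|>\delta_0$, where $1\le|y|/\delta_0$. Multiply by
$|y-x|^{s-n}(|x|^b+|y|^b)$ and integrate. The integral converges because
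$b+1<\zeta+n$, and scaling gives the claim.

(ii) Here the numerator is at most $C_Kr^2$, and the denominator is at least
$c|y|^2$ once $|y|\ge C_Kr$. Thus $a\le C_K\min\{1,(r/|y|)^{2\alpha}\}$, and
scaling again gives the claim.

(iii) Now $r^2\le2\mu\le2u(x)$, so $u\le\mu/2$ on a ball $|y|\le cr$ inside
$|y|\le\delta_0$. A point of this ball is proposed with probability at least
$c_Kr^s$. The move is downhill and is accepted, and then
$r'^2\le\theta+\mu/2\le3r^2/4$.\eop

The next two lemmas show that a well is left at a rate of order $\theta^\gamma$.

\head{Lemma 3.}{\it Let the origin be $x_*$ or a trap, and let
$s/2<\lambda\le\gamma$. Put $p=2\lambda$ if $\lambda<\gamma$, and
$p=2\gamma+\epsilon$ if $\lambda=\gamma$. There are $K\ge1$,
$\delta\in(0,\delta_0)$ and a function $V(x,r)$, equal to $1$ for $|x|>\delta_0$
and lying between constant multiples of $(|x|+r)^{2\lambda-s}$ for
$|x|\le\delta_0$, such that
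\begin{equation}
\av{V(x',r')}-V(x,r)\le-c\left(r^{2\lambda}+|x|^p\right)
+C\theta^\lambda1_{\{|x|\le Kr\}}
\label{drift}
\end{equation}
whenever $|x|\le\delta$, $r\le\delta$ and $\mu\ge0$.}

\pf{Proof.}For $|x|\le\delta_0$ let $V=V_0+Br^{2\lambda-s}$, where
\[
V_0=N^{2\lambda-s}\quad(\lambda<\gamma),\qquad
V_0=N^\zeta+r^\epsilon N^{\zeta-\epsilon}-N^{\zeta+\epsilon}\quad(\lambda=\gamma).
\]
The size of $V$ is as stated because $N^\epsilon\le1/2$. We first leave out far
moves. Since $V_0$ is nondecreasing in $r$, the mean change of $V$ is at most
$\cL V_0$ plus the mean change of $Br^{2\lambda-s}$, and the latter is not
positive.

Let $|x|>Kr$ and $\rho=r/|x|<1/K$. Lemmas 1 and 2(i) give
\begin{align*}
\cL V_0&\le|x|^{2\lambda}\left[-c+C(|x|+\rho^2)\right]&&(\lambda<\gamma),\\
\cL V_0&\le|x|^{2\gamma}\left[-c(\rho^\epsilon+|x|^\epsilon)+C(|x|+\rho^2)\right]
&&(\lambda=\gamma).
\end{align*}
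For large $K$ and small $\delta$ the positive terms are at most half of the
negative ones. As $|x|^{2\gamma}\rho^\epsilon\ge r^{2\gamma}$, we get
$\cL V_0\le-c(r^{2\lambda}+|x|^p)$ in both cases. This fixes $K$.

Let $|x|\le Kr$. Then $\cL V_0\le C_Kr^{2\lambda}$ by Lemma 2(ii), and also
$|x|^p\le C_Kr^{2\lambda}$. If $\mu<\theta$, then
$r^{2\lambda}\le(2\theta)^\lambda$, and Eq.~\ref{drift} follows. If
$\mu\ge\theta$, Lemma 2(iii) shows that $Br^{2\lambda-s}$ falls on average by at
least $Bc_Kr^{2\lambda}$. Eq.~\ref{drift} follows on choosing $B$ large.

Finally, since the origin is $x_*$ or a trap, for small $\delta$ all far points
within reach have $u\ge c$, while $H\le C(|x|+r)^2$. A far move thus has
probability at most $C(|x|+r)^{2\alpha}$, and it raises $V$ by at most one. Since
$2\alpha>p\ge2\lambda$, this is absorbed in the negative term after $\delta$ is
reduced.\eop

\head{Lemma 4.}{\it Let the origin be any local minimum and let $\delta$ be small
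enough. If $|X_k|\le\delta$ and $T\le\infty$ is the first later time with
$|X_T|>\delta$, then $\av{S_T-S_k}\le C$, whatever the history up to time $k$.}

\pf{Proof.}Let $W=2$ for $|x|>\delta_0$, and otherwise
\[
W(x,r)=\max\left\{0,\,N^\zeta-(Kr)^\epsilon N^{\zeta-\epsilon}\right\}
+N^{\zeta+\epsilon}-r^\zeta .
\]
Then $W\le2$ and $W$ is nonincreasing in $r$, so far moves and a decrease of $r$
can only raise $W$. We claim that, for suitable $K$, $r_0$ and $\delta$,
\begin{equation}
\av{W(x',r')}-W(x,r)\ge cr^{2\gamma}\ge c\,\theta^\gamma
\qquad(|x|\le\delta,\ r\le r_0).
\label{sub}
\end{equation}

If $N(x)>Kr$, replacing the maximum by its second entry leaves $W(x)$ unchanged
and can only lower $W(y)$. Here $\rho=Kr/|x|$ is bounded independently of $K$.
For large $K$, Lemmas 1 and 2(i) give
\[
\cL W\ge|x|^{2\gamma}\left[c(\rho^\epsilon+|x|^\epsilon)
-C(|x|+\rho^2/K^2)\right],
\]
with constants independent of $K$. For large $K$ and small $\delta$ this is at
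least $cr^{2\gamma}$. This fixes $K$.

If $N(x)\le Kr$, the first term of $W$ vanishes at $x$ and cannot decrease. The
second changes on average by at least $-C_Kr^{2\gamma+\epsilon}$, by Lemma 2(ii).
If $\mu\ge\theta$, the third gains at least $c_Kr^{2\gamma}$ by Lemma 2(iii). If
$\mu<\theta$, then $H\ge r^2/2$. A move to $2Kr\le|y|\le3Kr$, which is not far
for small $r_0$, is then made with probability at least $c_Kr^s$. It raises the
first term by at least $c_Kr^\zeta$, so the mean gain is again at least
$c_Kr^{2\gamma}$. Eq.~\ref{sub} follows for small $r_0$.

Since $W$ is bounded for $r\le r_0$, summing Eq.~\ref{sub} up to time $T$ shows
that the steps with $r\le r_0$ contribute at most $C$ to $\av{S_T-S_k}$. Any steps
with $r>r_0$ come before these. Take $\delta\le\delta_0/2$ so small that
$u\le r_0^2/2$ for $|x|\le\delta$. Then $r>r_0$ implies $H\ge r_0^2/2$, and the
walker leaves the ball in the next step with probability at least $c$. The mean
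number of such steps is bounded, and each adds at most $\theta_0^\gamma$ to
$S$.\eop

\pf{Proof of Eq.~\ref{up}.}Call the balls of radius $\delta$ about the local
minima {\it wells}. Take $\delta$ so small that Lemma 4 holds for all of them and
that their energy ranges are disjoint. Let $O$ be the complement of the
concentric open balls of radius $\delta/2$. It is compact, has connected
interior, and contains no local minimum. By compactness there are $\eta_1>0$ and
$M$ such that from every $x\in O$:
\begin{itemize}
\item one step lowers the energy by at least $2\eta_1$ with probability at least
$c$;
\item the set $\{E<E_*+\eta\}$ can be reached in at most $M$ steps through small
balls in $O$, each step being proposed with probability at least $c$.
\end{itemize}

Divide the run into rounds. A round first lasts until the walker is outside all
wells, or in a well that lies above one visited before. Every exit from a well
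either ends this stage or leads to a lower well. By Lemma 4, $S$ grows on
average by at most $C$ in this stage.

The round then continues for $M+2$ steps. If the walker is in a well, it has
$H\ge c$ and enters $O$ in one step with probability at least $c$. Let it now
follow the route to $\{E<E_*+\eta\}$ as long as $H>\eta_1$; each such step
succeeds with probability at least $c$. If $H\le\eta_1$ somewhere on the way, let
it make the downhill step, which lowers $m$ by at least $\eta_1$. Thus, with
probability at least $c$, these steps lower $m$ by $\eta_1$ or bring it below
$E_*+\eta$.

A bounded number of such successes suffices. So the first time $T$ with
$m_T\le E_*+\eta$ satisfies $\av{S_T-S_k}\le C_1$, given any history with $T>k$.
Cut the time axis into blocks in each of which $S$ grows by between $2C_1$ and
$2C_1+\theta_0^\gamma$. By Markov's inequality, each block is survived with
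conditional probability at most $1/2$. This gives Eq.~\ref{up}.\eop

In the next two proofs $V$, $K$ and $\delta$ are those of Lemma 3, and
$v=\inf_{|x|>\delta,\,r>0}V>0$. We choose $\delta_1\le\delta$ so small that
$V<v/2$ for $|x|\le K\delta_1$ and $r\le\delta_1$.

\pf{Proof of Eq.~\ref{low}.}Take the trap as origin and $\lambda=\gamma$. Let
$k_0\le\infty$ be the first time with $\theta_k\le\delta_1^2/2$. Consider a ball
about the origin on which $|x|\le\delta_1$ and $u\le\delta_1^2/2$. The walker
starts in it with positive probability, and in each step stays in it with
probability at least $c$. Since $\min(k,k_0)\le CS_k$, it stays there up to time
$\min(k,k_0)$ with probability at least $ce^{-CS_k}$. This settles the case
$k\le k_0$.

For $k>k_0$ we condition on this event, on which $r_{k_0}\le\delta_1$. For
$j\ge k_0$ let $Z_j=\max\{0,1-V(X_j,r_j)/v\}$ until the walker first leaves
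$|x|\le\delta$, and $Z_j=0$ from then on. We have $Z_{k_0}\ge1/2$. Before the
exit, $Z_j\ge1/2$ wherever the positive term in Eq.~\ref{drift} is present.
Hence, given the past,
\[
\av{Z_{j+1}}\ge(1-C\theta_j^\gamma)Z_j\ge e^{-2C\theta_j^\gamma}Z_j ,
\]
provided $\delta_1$ was chosen small enough. It follows that
$P(Z_k>0)\ge\av{Z_k}\ge ce^{-CS_k}$, and $Z_k>0$ implies $m_k\ge\ell$.\eop

\pf{Proof of Theorem 2(a)--(c).}Take $x_*$ as origin and let $|x|$ be the
distance on the torus. Then $c|x|^2\le u\le C|x|^2$ everywhere, $\mu\ge0$, and
$r$ never increases. Choose $r_1\le\delta_1$ such that $u\ge2r_1^2$ for
$|x|>\delta_1$.

If $r\le r_1$ and $|x|>\delta_1$, then $H\ge r_1^2$. One step then reduces $|x|$
by at least $\delta_1/2$ with probability at least $c$. For large $\xi$ this
gives $\av{e^{-\xi|x'|}}\ge2e^{-\xi|x|}$. So the function
$Y=v(1-e^{-\xi|x|}/2)$, which lies in $[v/2,v)$, falls on average by at least a
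constant.

Put $F=\min(V,Y)$. Where $F=V$ we have $|x|\le\delta$, and Eq.~\ref{drift}
applies. Where $F=Y$ we have $|x|>\delta_1$, and the estimate for $Y$ applies.
After the step, $F$ is at most either of the two functions. Therefore
\begin{equation}
\av{F(x',r')}-F(x,r)\le-c\left(r^{2\lambda}+|x|^p\right)+C\theta^\lambda
\label{global}
\end{equation}
for all $x$ and all $r\le r_1$. Moreover $F\le v$ and
$c|x|^{2\lambda-s}\le F\le C(|x|+r)^{2\lambda-s}$.

The assertions are trivial if $\theta_k>r_1^2/2$. Otherwise let $\Omega$ be the
event $m_k\le E_*+r_1^2/2$. On $\Omega$, Eq.~\ref{global} holds at all times
$j\ge k$. By Eq.~\ref{up}, the complement of $\Omega$ has probability at most
$Ce^{-cS_k}$.

(a) Use the $\lambda$ of the theorem, and take $\epsilon\le2-2\gamma$ if
$\gamma<1$. Then $p\le2$, so $u\le C|x|^p$. Summing Eq.~\ref{global} over
$k\le j<2k$ gives $\sum_j\av{u(X_j)1_\Omega}\le C(1+k\theta_k^\lambda)$, which
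proves (a).

(b) Use $\lambda=\gamma$ and put $f_j=\av{F(X_j,r_j)1_\Omega}$. By
Eq.~\ref{global} and Jensen's inequality,
\[
f_{j+1}\le f_j-cf_j^{\,p/\zeta}+C\theta_k^\gamma\qquad(j\ge k).
\]
Define $t$ by $ct^{p/\zeta}=C\theta_k^\gamma+2v/k$, with the same constants. As
long as $f_j\ge t$, it falls by at least $2v/k$ per step. Since $f_k\le v$, it
drops below $t$ before time $2k$, and afterwards it never exceeds
$t+C\theta_k^\gamma$. Hence, for every $\gamma>s/2$,
\begin{equation}
\av{|X_j|^\zeta}\le C\left[(\theta_k^\gamma+1/k)^{\zeta/(2\gamma+\epsilon)}
+e^{-cS_k}\right]\qquad(j\ge2k).
\label{point}
\end{equation}
If $\gamma\le1$, then $u\le C|x|^\zeta$, and (b) follows by taking $\epsilon$
small.

(c) Use $\lambda=\gamma$ and sum Eq.~\ref{global} over a block of
$M=\lceil\theta_k^{-\gamma}\rceil$ steps after time $k$. Since $r$ is
nonincreasing, its value at the end of the block satisfies
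$M\av{r^{2\gamma}}\le C(1+M\theta_k^\gamma)$, given any earlier history in
$\Omega$. So with conditional probability at least $1/2$, the block ends with
$m-E_*\le r^2\le C\theta_k$. There are $\lfloor k/M\rfloor$ disjoint blocks
between $k$ and $2k$, and $S_k\ge k\theta_k^\gamma$. Therefore
\[
P(m_{2k}-E_*>C\theta_k)\le C\exp(-ck\theta_k^\gamma),
\]
which proves (c).\eop

\pf{Proof of Theorem 2(d).}With the same origin let $G(x)=|x|^{-b}$, and let
$\bar a(x)$ be the total acceptance probability at $x$. For $s<b<n$ we have
$\int_{\mathbb R^n}|y-x|^{s-n}|y|^{-b}dy=C|x|^{s-b}$. Hence
\[
\av{G(x')}\le[1-\bar a(x)]\,G(x)+C|x|^{s-b}.
\]
If $|x|\le\sqrt\theta$, a move shorter than $\sqrt\theta$ raises the energy by at
most $C\theta\le CH$. Thus $\bar a(x)\ge2c_1\theta^{s/2}$ for some $c_1>0$.
Distinguishing the cases $|x|\le c\sqrt\theta$ and $|x|>c\sqrt\theta$ with a
small $c$, we find for all $x$
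\[
\av{G(x')}\le(1-c_1\theta^{s/2})\,G(x)+C_1\theta^{(s-b)/2}.
\]
The mean of $G(X_0)$ is finite and $\theta_k$ is nonincreasing. Induction gives
$\av{G(X_k)}\le C\theta_k^{-b/2}$, for any $C\ge C_1/c_1$ for which this holds at
$k=0$. Now
\[
u(X_k)\ge c\,G(X_k)^{-2/b},\qquad
m_k-E_*\ge c\Big[\sum_{j\le k}G(X_j)\Big]^{-2/b},
\]
and Jensen's inequality gives both bounds.\eop

This also completes Theorem 1. Sufficiency of the two conditions follows from
Eq.~\ref{point}, and necessity from Theorem 2(d) and Eq.~\ref{low}.

\pf{Proof of Theorem 3.}Suppose that the sum is finite with positive
probability. On this event $X_k\to x_*$, so only finitely many evaluations are
made farther than $(h+\pi)/2$ from $x_*$. In that region choose infinitely many
disjoint closed balls without critical points. On our event only finitely many
of them are ever inspected. Hence one of them is, with positive probability,
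never inspected.

Change $E$ in the interior of this ball so that it takes values below $E_*$.
After a small generic perturbation inside the ball, the new function is
admissible. With positive probability the algorithm makes the same steps on both
landscapes and never sees an energy below $E_*$. This contradicts the
assumption.\eop

We add some remarks on the scope of these results. They concern long runs at
fixed $n$. The constants depend on the landscape and may be exponentially large
or small in $n$. We have run no simulations and make no prediction for the
peptide runs of Ref.~\cite{H}, which update single angles and use a force field
with singular cores. The optimality statement refers to the energy of the walker
itself. The lowest energy can be refined exponentially fast by adding a separate
gradient descent \cite{DT,KM}, whereas the algorithm studied here uses energy
values only.

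In summary, annealing with self-tuned Tsallis weights reaches the ground state
exactly when $\theta_k\to0$ and $\sum_k\theta_k^\gamma$ diverges. This condition
requires no knowledge of the ground state energy or of the barrier heights.
Moving $q$ from $1+1/n$ into the window of Eq.~\ref{window} raises the
convergence exponent of the mean energy from $2/(n+2)$ to its largest possible
value, one.

\newpage
\noindent
{\Large Table 1:}\\
Convergence exponents that follow from Theorems 1--3 on a landscape with a trap,
for $s<2\gamma$. Each entry is the supremum of the $\nu$ for which some schedule
makes the quantity $O(k^{-\nu})$. The mean energy is averaged over the steps $k$
to $2k-1$. In the first row the shift $\Delta>0$ is held fixed, as in
Ref.~\cite{H}; in the other rows $\theta_k$ may tend to zero. For the $n=19$
angles of Met-enkephalin, the first two rows have $q\approx1.053$, and the window
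of Eq.~\ref{window} extends from about $1.105$ to $1.118$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{||c|c|c|c||}\hline\hline
$q$ & $\gamma$ & Mean energy & Lowest energy\\ \hline
$1+1/n$, fixed $\Delta$ & $n/2+1$ & $0$ & $\le 2/n$\\
$1+1/n$ & $n/2+1$ & $2/(n+2)$ & $\le 2/(n+2)+2/n$\\
$1+2/n$ & $1$ & $1$ & $\ge1$\\
$1+2/(n-1)$ & $1/2$ & $1$ & $\ge2$\\
$1+2/(n-2+2\gamma)$ & $0<\gamma<1$ & $1$ & $\ge1/\gamma$\\ \hline\hline
\end{tabular}
\end{center}

\end{document}
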